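\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diffmu}{\mathrm{Diff}_\mu}
\DeclareMathOperator{\sgrad}{sgrad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Conjugate points along Kolmogorov flows]{A short proof of the existence of conjugate points along Kolmogorov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motions of an ideal fluid on the flat torus are the geodesics of its group of area-preserving diffeomorphisms. Le Brigant and Preston proved that the geodesic with steady stream function $\psi=-\cos(mx)\cos(ny)$ has conjugate points for all positive integers $m$ and $n$, using three cases, numerically discovered test functions and computer algebra. We give a proof with one case, in which the only definite integral to be evaluated is that of $\sin^2$. Sliding neighboring columns of cells in opposite directions gives a variation of index zero with a corner, and rounding the corner makes the index negative.
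\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Arnold~\cite{arnold} showed that solutions of the incompressible Euler equation on a manifold $M$ correspond to geodesics in the group $\Diffmu(M)$ of volume-preserving diffeomorphisms, and Ebin and Marsden~\cite{ebinmarsden} supplied the analytic framework. Arnold asked whether these geodesics can have conjugate points, past which they stop minimizing length even among nearby curves. Misio{\l}ek found examples first on spheres~\cite{misiolek93}, and then on the flat torus~\cite{misiolek96}, along the Kolmogorov flow
\begin{equation}\label{stream}
\psi(x,y)=-\cos(mx)\cos(ny)
\end{equation}
with $(m,n)=(6,2)$. His method, now called the Misio{\l}ek criterion, reduces the problem to finding one test function on which a certain quadratic form is negative.

Drivas, Misio{\l}ek, Shi and Yoneda~\cite{dmsy} applied the criterion to infinitely many pairs $(m,n)$. Preston~\cite{preston} added the pairs $(m,1)$ with $m\ge2$, together with $(2,2)$, $(3,2)$ and $(3,3)$. Le Brigant and Preston~\cite{lbp} then settled all pairs of positive integers, and theirs is the only proof of the full statement that we know. For $m>n$ they use a test function with two free coefficients. For $m=n\ge2$ they use one with four, whose optimal values are rational functions of $n$ with denominators of degree up to twelve. Both were suggested by numerical minimization and checked in Maple. For $m=n=1$ they use a separate example due to Drivas.

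Later work includes conjugate points along spherical harmonics~\cite{suri} and on Lie groups with left-invariant metrics~\cite{llp}. The spectral instability of the flow with $m=n=1$ was recently established, with computer assistance, by Cao-Labora, Colombo, Dolce and Ventura~\cite{ccdv}.

\subsection{Contributions}

We reprove the theorem of Le Brigant and Preston for all $m,n\ge1$ by a single argument. The flow \eqref{stream} is divided into columns by straight vertical streamlines. Sliding these columns alternately up and down produces the variation $|\cos mx|\sin ny$ of the stream function. Its Misio{\l}ek index is zero, but it has a corner along each dividing line, and so it cannot minimize the index.

Lowering a quadratic form by rounding the corner of a broken solution is a classical device. It is the usual proof of Jacobi's theorem that geodesics do not minimize past a conjugate point~\cite[Chapter 10]{lee}, and it is also familiar from the study of nodal domains. Our contribution is to notice that it applies here, with the corner placed in space instead of time. As in~\cite{lbp}, we pass from a negative index to a conjugate point by Misio{\l}ek's criterion. No result of~\cite{lbp} is used.

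\subsection{Outline}

Section~\ref{background} recalls the criterion, and Section~\ref{main} contains the entire proof. Section~\ref{explicit} is an independent supplement. It gives one trigonometric polynomial that can replace the three explicit test functions of~\cite{lbp}, and a bound on the conjugate time. Section~\ref{open} lists two open questions.

\section{Background}\label{background}

\subsection{Kolmogorov flows on the torus}

Let $\T^2=(\R/2\pi\Z)^2$, with the flat metric and area form $\mu$. We equip $\Diffmu(\T^2)$ with the right-invariant $L^2$ metric, and write
$$\sgrad f=(-f_y,f_x),\qquad \{f,g\}=f_xg_y-f_yg_x.$$
If $\Delta\psi=-\lambda^2\psi$, then $\sgrad\psi$ is a steady solution of the Euler equation, and its flow $\gamma(t)$ is a geodesic with $\gamma(0)=\id$. This holds for \eqref{stream}, with $\lambda^2=m^2+n^2$ and
$$\psi_x=m\sin mx\cos ny,\qquad \psi_y=n\cos mx\sin ny.$$

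\subsection{Conjugate points and the Misio{\l}ek criterion}

The point $\gamma(\tau)$, $\tau>0$, is \emph{conjugate} to $\gamma(0)$ if some nonzero Jacobi field along $\gamma$ vanishes at times $0$ and $\tau$. Let $I$ be the index form, that is, the second variation of the energy of $\gamma|_{[0,T]}$ with fixed endpoints. We rely on two general facts about two-dimensional fluids.
\begin{enumerate}
\item If $I(Y,Y)<0$ for a field $Y$ vanishing at times $0$ and $T$, then $\gamma$ has a conjugate point at some time $\tau\le T$. A geodesic does not minimize past a conjugate point. See~\cite{misiolek96,misiolekpreston}, or the summary in~\cite[Sections 2 and 3]{dmsy}.
\item If $Y=(\sgrad g)\circ\gamma$, where $g(t,x,y)$ is smooth and vanishes at $t=0$ and $t=T$, then by~\cite[Corollary 9]{preston}
$$I(Y,Y)=\int_0^T\!\!\int_{\T^2}\Big(|\nabla h|^2+\Delta\psi\,\{g,h\}\Big)\,d\mu\,dt,\qquad h=g_t+\{\psi,g\}.$$
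\end{enumerate}
The \emph{Misio{\l}ek index} is the quadratic form $MI(\phi)=MI(\phi,\phi)$, where
$$MI(\phi,\chi)=\int_{\T^2}\Big(\nabla\phi\cdot\nabla\chi-\lambda^2\phi\chi\Big)\,d\mu .$$
It is continuous on the Sobolev space $H^1(\T^2)$. We include the short derivation of the criterion.

\begin{proposition}[Misio{\l}ek~\cite{misiolek96}]\label{criterion}
Let $\Delta\psi=-\lambda^2\psi$, and suppose that $f\in C^\infty(\T^2)$ and $\phi=\{\psi,f\}$ satisfy $MI(\phi)<0$. If $T>\pi\|\nabla f\|_{L^2}/\sqrt{-MI(\phi)}$, then $\gamma(\tau)$ is conjugate to $\gamma(0)$ for some $\tau\in(0,T]$, and $\gamma$ is not minimizing beyond $\tau$.
\end{proposition}

\begin{proof}
Take $g=\sigma(t)f$ with $\sigma=\sin(\pi t/T)$, so that $h=\sigma'f+\sigma\phi$. Since $\int\psi\{g,h\}\,d\mu=\int\{\psi,g\}h\,d\mu$ and $\int_0^T\sigma\sigma'\,dt=0$, fact (2) gives
$$I(Y,Y)=\frac{\pi^2}{2T}\|\nabla f\|_{L^2}^2+\frac T2\,MI(\phi)<0.$$
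Now apply fact (1).
\end{proof}

\section{Main result}\label{main}

The following statement is the union of Theorems 2, 3 and 4 of~\cite{lbp}.

\begin{theorem}\label{mainthm}
Let $m$ and $n$ be positive integers and $\psi=-\cos mx\cos ny$. There is a smooth function $f\colon\T^2\to\R$ with $MI(\{\psi,f\})<0$. Consequently the geodesic $\gamma$ with $\gamma(0)=\id$ and $\gamma'(0)=\sgrad\psi$ has a conjugate point at some time $\tau>0$, and is not minimizing beyond $\tau$.
\end{theorem}

\begin{proof}
Let $V$ be the closure in $H^1(\T^2)$ of the linear space of brackets $\{\psi,f\}$ with $f$ smooth. By Proposition~\ref{criterion} and the continuity of $MI$, it is enough to find an element of $V$ with negative index. We start from
$$w(x,y)=|\cos mx|\,\sin ny .$$

\emph{Step 1: $w$ belongs to $V$.} For $\varepsilon>0$, the smooth periodic function
$$f_\varepsilon(x,y)=-\frac1{mn}\arcsin\frac{\sin mx}{\sqrt{1+\varepsilon^2}}$$
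has bracket
$$\{\psi,f_\varepsilon\}=-\psi_y\,\partial_xf_\varepsilon=\rho_\varepsilon(\cos mx)\sin ny,
\qquad \rho_\varepsilon(s)=\frac{s^2}{\sqrt{s^2+\varepsilon^2}}.$$
We have $0\le\rho_\varepsilon(s)\le|s|$ and $|\rho_\varepsilon'|\le2$. For $s\ne0$, we have $\rho_\varepsilon(s)\to|s|$ and $\rho_\varepsilon'(s)\to\operatorname{sign}s$ as $\varepsilon\to0$. By dominated convergence, $\{\psi,f_\varepsilon\}\to w$ in $H^1$.

\emph{Step 2: $w$ has index zero.} Let $x_1,\dots,x_{2m}$ be the zeros of $\cos mx$ modulo $2\pi$. Away from the lines $x=x_j$ we have $\Delta w=-\lambda^2w$, and across each line $w_x$ jumps from $-m\sin ny$ to $m\sin ny$. Integrating by parts on each strip between these lines leaves only the boundary terms:
\begin{equation}\label{corner}
MI(w,\chi)=-2m\sum_{j=1}^{2m}\int_0^{2\pi}\chi(x_j,y)\sin ny\,dy
\end{equation}
for every Lipschitz function $\chi$. Since $w$ vanishes on the lines, $MI(w)=0$.

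\emph{Step 3: rounding the corner.} Take $\chi=\{\psi,g\}\in V$ with $g=\sin mx\cos2ny$. On each line $x=x_j$ we have $\psi_y=0$ and $\sin^2mx=1$, so
$$\chi\sin ny=\psi_x\,g_y\sin ny=-mn\sin^2 2ny .$$
Hence \eqref{corner} gives $MI(w,\chi)>0$. For small $\delta>0$, the element $w-\delta\chi$ of $V$ therefore satisfies
$$MI(w-\delta\chi)=-2\delta\,MI(w,\chi)+\delta^2MI(\chi)<0.\qedhere$$
\end{proof}

The resulting test function is $f=f_\varepsilon-\delta g$, with $\delta$ chosen first and $\varepsilon$ second. As $\varepsilon\to0$, the field $\sgrad f_\varepsilon$ tends to the vertical field $\mp\frac1n\partial_y$, with the sign alternating from one column to the next. This is the sliding motion described in the introduction. It costs nothing because it is an isometry on each column, and $g$ then lowers the index by bending the lines between the columns.

The integrality of $m$ and $n$ served only to make our functions periodic. Proposition~\ref{criterion} holds on any flat torus, so the same proof works on a rectangular torus $\R^2/(a\Z\times b\Z)$, the setting of~\cite{dmsy}, for all $m,n>0$ with $ma,nb\in2\pi\Z$.

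\section{An explicit test function}\label{explicit}

The two leading Fourier modes of $f_\varepsilon$ are $\sin mx$ and $\sin 3mx$, which suggests combining just these with $g$. The coefficients below come from Drivas's example for $m=n=1$~\cite[Theorem 4]{lbp}. We expand his function in products of sines and cosines, discard the terms in $\cos x\sin2y$ and $\sin5x$, multiply by $20$, and replace $(x,y)$ by $(mx,ny)$. Exchanging $x$ and $y$ if necessary, we may assume $m\ge n$.

\begin{theorem}\label{explicitthm}
Let $m\ge n\ge1$ and $f=20\sin mx-\sin3mx+2\sin mx\cos2ny$. Then
$$MI(\{\psi,f\})=\frac{\pi^2m^2n^2}{2}\,\big(76n^2-87m^2\big)<0,$$
and $\gamma$ has a conjugate point at some time $\tau\le13\pi/(mn)$.
\end{theorem}

\begin{proof}
Write $\xi=mx$ and $\eta=ny$. The product-to-sum formulas give
\begin{align*}
\{\psi,\sin\xi\}&=-\tfrac{mn}2\,(1+\cos2\xi)\sin\eta,\\
\{\psi,\sin3\xi\}&=-\tfrac{mn}2\,(3\cos2\xi+3\cos4\xi)\sin\eta,\\
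\{\psi,2\sin\xi\cos2\eta\}&=-\tfrac{mn}2\big[(1-3\cos2\xi)\sin\eta+(3-\cos2\xi)\sin3\eta\big].
\end{align*}
Hence $\phi=\{\psi,f\}$ is
$$\phi=-\tfrac{mn}2\big[(21+14\cos2\xi-3\cos4\xi)\sin\eta+(3-\cos2\xi)\sin3\eta\big].$$
The five modes $\cos j\xi\sin k\eta$ appearing here are orthogonal for $MI$. Each has index $\pi^2\big((j^2-1)m^2+(k^2-1)n^2\big)$, doubled when $j=0$. Thus
\begin{align*}
\frac{4\,MI(\phi)}{\pi^2m^2n^2}&=-882m^2+588m^2+135m^2+18(8n^2-m^2)+(3m^2+8n^2)\\
&=152n^2-174m^2 .
\end{align*}
In particular $-MI(\phi)\ge\frac{11}2\pi^2m^4n^2$, while
$$\|\nabla f\|_{L^2}^2=\pi^2(822m^2+16n^2)\le838\pi^2m^2.$$
Since $2\cdot838/11<13^2$, Proposition~\ref{criterion} applies with $T=13\pi/(mn)$.
\end{proof}

\section{Other open questions}\label{open}

Our argument depends on streamlines that are straight, so that the fluid on either side can slide along them. It therefore does not directly cover the stream functions $\cos(mx+ny)+c\cos(mx-ny)$ with $c\ne0,\pm1$, which were proposed for study in~\cite{lbp}. Is there a substitute for $w$ in that case?

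The constant $13\pi$ in Theorem~\ref{explicitthm} has not been optimized. We do not know the exact time of the first conjugate point, even for $m=n=1$.

\end{document}
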